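\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact narrow ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of replacing a wide ReLU network by a narrow one
that computes \emph{exactly} the same function on all of $\R^d$.
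This problem was raised by Vardi, Yehudai and Shamir, whose exact
construction is exponential in the depth. We prove the following:
\begin{itemize}
\item Every network with rational weights is equivalent to a network
of width $2d+O(1)$ whose depth is polynomial in the bit size of the
given one.
\item Every network with arbitrary real weights, $s$ neurons and $L$
hidden layers is equivalent to a network of width $O(d)$ and depth
$s^{O(d+\log L)}$. This is quasi-polynomial when $d=O(\log s)$.
\item Every $(\max,+,-)$ circuit with $n$ inputs can be evaluated
with $n+O(1)$ work registers, in polynomially many operations of the
same three kinds.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

In \cite{VYS}, Vardi, Yehudai and Shamir showed that every ReLU
network with $d$ inputs can be approximated by a network of width
$O(d)$ and polynomially related size, thereby answering a question of
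Lu et al.~\cite{Lu}. Since depth cannot be traded for width at
polynomial cost \cite{Tel}, this makes depth the stronger of the two
resources. Their narrow network, however, only approximates the given
one, on a bounded domain and away from a set of small measure.

Much less is known about exact representation. A second construction
in \cite{VYS} turns a network with $L$ hidden layers of width $m$ into
an equivalent one of width $O(d+L)$ and depth about $(2m)^L$, and the
authors ask whether a more efficient construction exists. The earlier
exact construction of Hanin \cite{Han} works through the affine pieces
of the function one at a time, and their number can also be
exponential in $L$. To our knowledge, no bound subexponential in $L$
has been available even for $d=1$. Here we give a polynomial bound, in
every dimension, for networks with rational weights.

We write $a^+=\max\{a,0\}$. A \textbf{network} is an alternating
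composition of affine maps and of the coordinatewise map
$a\mapsto a^+$, beginning and ending with an affine map, from $\R^d$
to $\R$. The intermediate spaces are its \textbf{hidden layers}, and
their coordinates are its \textbf{neurons}. The \textbf{depth} is the
number of hidden layers, and the \textbf{width} is the largest number
of neurons in one of them. When the weights (biases included) are
rational, the \textbf{bit size} is the number of bits needed to write
down all the affine maps. Two networks are \textbf{equivalent} if they
agree at every point of $\R^d$. Width at least $d$ is needed in
general, since otherwise the function is constant along some line.

Our main result (Theorem~\ref{thm:rational}) says that a network with
rational weights is equivalent to one of width $2d+O(1)$ and
polynomial depth and bit size. Networks with integer weights compute
tropical rational functions \cite{ZNL}, and in that language we obtain
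a bound on the number of registers needed to evaluate a tropical
circuit with subtraction (Corollary~\ref{cor:tropical}). For arbitrary
real weights we obtain width $O(d)$ and depth $s^{O(d+\log L)}$, where
$s$ is the number of neurons, with no dependence on the weights
(Theorem~\ref{thm:real}). We do not obtain a polynomial bound for
irrational weights; cf.~Remark~\ref{rem:open}.

The obstacle to exactness is continuity. One would like to pack the
signs of all the neurons into a single real number, and then evaluate
the affine function that these signs select. But a sign cannot be
computed continuously, and near a point where many pieces meet, many
signs are in doubt at once. We therefore store bits as multiples of a
variable unit $\sigma\ge0$, which tends to $0$ as the input approaches
the locus where the bits change. Such bits can only control numbers of
order $\sigma$, so the value of the network has to be assembled from
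corrections of successively smaller orders; it turns out that $d+1$
orders suffice. The resulting computation still fails when some ratio
falls close to a threshold, but it can measure its own failure, and
the maximum of $d+1$ penalized copies is correct everywhere.

Several of the ingredients have a history. Storing a bit string in one
neuron and extracting its digits goes back to Siegelmann and Sontag
\cite{SS} and to Bartlett, Maiorov and Meir \cite{BMM}, and is the main
tool of \cite{VYS}. Shifted copies of a network are used in
\cite{LSYZ} to repair an approximation on the set where digit
extraction fails. The principle that a sufficiently precise
approximation of a real vector decides all integer linear tests of
bounded height, except those in a proper subspace, underlies the work
of Meyer auf der Heide \cite{MadH} and of Frank and Tardos \cite{FT}.
Our penalty rests on an error bound of Hoffman's type \cite{Hof}, and
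for real weights we use the three-register programs of Ben-Or and
Cleve \cite{BC}.

Throughout, $[s]=\{1,\dots,s\}$, and we identify a linear form on
$\R^n$ with its row of coefficients. We work with the following normal
form of the given network, which also accommodates skip connections.

\begin{remark}\label{rem:normal}
Put $n=d+1$, and treat the biases as weights of an additional input
$x_n$, eventually set to $1$. Numbering the neurons layer by layer,
the network becomes a system
\begin{equation}\label{eq:net}
z_j(x)=u_j(x)+\sum_{i<j}w_{j,i}\,z_i(x)^+,\qquad 1\le j\le s+1,
\end{equation}
where the $u_j$ are linear forms on $\R^n$, and the output is
$f=z_{s+1}$. We call the system \textbf{integral} if all its
coefficients are integers. If they are rational with common
denominator $Q$, then the functions $Q^jz_j$ satisfy an integral
system of polynomial bit size, whose output is $Q^{s+1}f$.
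\end{remark}

\section{Programs with few registers}

It is easier to describe a narrow network as a sequence of operations
on a few real registers.

\begin{definition}
A \textbf{program} on $\R^n$ has real \textbf{registers}
$R_1,\dots,R_r$. The first $n$ of them contain the input $x$ and are
never overwritten; the others start at $0$. It executes a fixed
sequence of \textbf{instructions}
$$R_a\leftarrow\lambda\qquad\text{or}\qquad R_a\leftarrow\lambda^+,$$
where $\lambda$ is a linear form in the registers, and its output is
the final value of a designated register. The \textbf{length} is the
number of instructions. The program is \textbf{integral} if all its
coefficients are integers.
\end{definition}

Maxima, minima and absolute values take $O(1)$ instructions and
scratch registers. Scratch registers are cleared before use, and are
reused. Note that \eqref{eq:net} is itself computed by a program, with
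$n+s+1$ registers.

\begin{remark}\label{rem:cones}
Prescribe a sign for each coordinate of $x$, and for the argument of
each instruction of the second kind. Replacing every $\lambda^+$ by
$\lambda$ or $0$ accordingly makes all intermediate values linear forms
in $x$. The points at which the prescribed signs hold weakly form a
pointed polyhedral cone, on which the actual run agrees with the
linear one. These finitely many cones cover $\R^n$. For an integral
program, all the forms involved have integer coefficients whose bit
size is polynomial in that of the program, since an instruction
multiplies the largest $\ell_1$-norm of a form by at most
$\max\{1,\|\lambda\|_1\}$.
\end{remark}

\begin{lemma}\label{lem:network}
Suppose a program with $r$ registers and length $T$ computes
$F:\R^{d+1}\to\R$. Then $x\mapsto F(x,1)$ is computed by a network of
width $\max\{2d,r+1\}$ and depth $T+2$. If the program is integral,
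the network has integer weights and polynomially related bit size.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:cones} there is an integer $K$, of polynomial bit
size in the integral case, such that all register values are bounded
in absolute value by $\omega=K(1+\|x\|_1)$. The first layer consists of
the $x_a^+$ and $(-x_a)^+$. The second consists of the nonnegative
numbers $\omega$ and $R_a+\omega$, for the initial values $R_a$. Each
instruction takes one more layer, which holds $\omega$, and holds
$R_a+\omega$ for the new value of each register, except that a register
just set to $\lambda^+$ is represented by the neuron $\lambda^+$
itself. In each layer every register is a linear function of the
neurons, so the next layer has the required form.
\end{proof}

\subsection{Bit strings in one register}

For $\sigma\ge0$ we write
$$\cl(a,\sigma)=a^+-(a-\sigma)^+$$
for the point of $[0,\sigma]$ nearest to $a$.

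\begin{definition}
A register \textbf{stores} the bits $b_0,\dots,b_{M-1}$ with
\textbf{unit} $\sigma\ge0$ if its value is $\sigma\sum_ib_i2^i$. The
unit is kept in another register. (When $\sigma=0$, the value $0$ stores
every string.)
\end{definition}

\begin{lemma}\label{lem:bits}
Suppose $R$ stores $b_0,\dots,b_{M-1}$ with unit $\sigma$, and let
$\kappa$ be a fixed positive integer. Each of the following can be done
by integral instructions with $O(1)$ scratch registers.
\begin{enumerate}
\item Compute $b_i\sigma$, for a given $i$, in $O(M)$ instructions.
\item Given a Boolean circuit with $G$ \textsc{nand} gates and inputs
among the $b_i$, append the values of its gates to the stored string,
in $O((M+G)^2)$ instructions.
\item Given registers containing $y$ and $b\sigma$, where $b\in\{0,1\}$,
compute $by$ in $O(1)$ instructions, provided that $b=0$ or
$|y|\le\kappa\sigma$.
\item Given a register containing $\sigma'$, with
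$0\le\sigma'\le\kappa\sigma$, store a prescribed selection of the $b_i$
in a new register with unit $\sigma'$, in $O(M^2)$ instructions.
\end{enumerate}
The coefficients have $O(M+G+\log\kappa)$ bits.
\end{lemma}

\begin{proof}
(i) The top bit is given by
$b_{M-1}\sigma=\cl(R-(2^{M-1}-1)\sigma,\sigma)$. Working on a copy of
$R$, subtract $2^{M-1}b_{M-1}\sigma$ and continue downwards.

(ii) If $\beta=b\sigma$ and $\beta'=b'\sigma$, then
$\sigma-(\beta+\beta'-\sigma)^+=(1-bb')\sigma$. A bit is appended by
adding the appropriate power of $2$ times this value to $R$.

(iii) Take $\cl(y,\kappa b\sigma)-\cl(-y,\kappa b\sigma)$.

(iv) Apply (i), and then (iii) with $y=\sigma'$, to each selected bit.
\end{proof}

\section{Tests and guards}

All the operations of Lemma~\ref{lem:bits} are exact. Errors can only
arise when a new bit is extracted from the input.

\begin{definition}
A \textbf{test} of a value $a$, with unit $\sigma\ge0$, computes
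$\beta=\cl(a,\sigma)$ and adds $\min\{\beta,\sigma-\beta\}$ to a
special register, the \textbf{guard}, which is not otherwise changed.
The test is \textbf{clean} if $a\notin(0,\sigma)$. In this case
$\beta=b\sigma$, where $b=1$ if $a>0$ and $b=0$ otherwise. A program is
\textbf{clean at} $x$ if all its tests are clean on the input $x$.
\end{definition}

The units in our programs are nonnegative on every input. Thus the
final value $g(x)$ of the guard is nonnegative, and vanishes precisely
when the program is clean at $x$. The next result frees us from
analyzing what a program does after a test has failed to be clean.

\begin{proposition}\label{prop:glue}
Let $f$ be given by \eqref{eq:net}. Let $\Pi_1,\dots,\Pi_k$ be programs
with at most $r$ registers and length at most $T$, having outputs $F_t$
and guards $g_t$. Suppose that $F_t(x)=f(x)$ whenever $\Pi_t$ is clean
at $x$, and that at every $x\in\R^n$ some $\Pi_t$ is clean. Then, for
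all sufficiently large $K$,
\begin{equation}\label{eq:glue}
f=\max_{t}\,(F_t-Kg_t).
\end{equation}
Hence $f$ is computed by a program with $r+O(1)$ registers and length
$O(k(T+r))$. If \eqref{eq:net} and the $\Pi_t$ are integral, this
program can be taken integral, with bit size polynomial in their total
bit size.
\end{proposition}

\begin{proof}
Fix $t$, and apply Remark~\ref{rem:cones} to a program that runs both
$\Pi_t$ and \eqref{eq:net}. We get finitely many pointed cones covering
$\R^n$, on each of which $F_t-f$ and $g_t$ are linear. Choose a
generator $v$ of each extreme ray of each cone. If $g_t(v)=0$, then
$F_t(v)=f(v)$. Hence the inequality
$$F_t-f\le Kg_t$$
holds at all the generators once $K$ is large, and then it holds
everywhere, by linearity on the cones. So every term on the right of
\eqref{eq:glue} is at most $f(x)$, and a term whose program is clean at
$x$ equals $f(x)$. To evaluate \eqref{eq:glue}, run the $\Pi_t$ one
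after the other in the same registers, keeping the maximum so far.

In the integral case, an extreme ray is cut out by $n-1$ independent
integer equations of polynomial bit size, so by Cramer's rule we may
choose $v$ integral and of polynomial bit size. Then $F_t(v)-f(v)$ is an
integer of polynomial bit size, and $g_t(v)$ is either $0$ or at
least $1$. Thus an integer $K$ of polynomial bit size suffices.
\end{proof}

\subsection{Choice of the thresholds}

Our tests will compare a ratio of two linear forms with a threshold.
Although exponentially many ratios can occur, $n$ well-chosen
thresholds are enough.

\begin{definition}
Let $\cF$ be a finite set of linear forms on $\R^n$, and let $\delta>0$.
A number $\theta$ is \textbf{$(\cF,\delta)$-blocked} at $x$ if there are
$\ell,\ell'\in\cF$ with $\ell'(x)\ne0$ and
$|\ell(x)/\ell'(x)-\theta|<\delta$.
\end{definition}

\begin{proposition}\label{prop:offsets}
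For every finite $\cF$ there are $\theta_1,\dots,\theta_n\in[0,1)$ and
$\delta>0$ such that, at every $x\in\R^n$, some $\theta_t$ is not
$(\cF,\delta)$-blocked.

If $\cF$ consists of the integer forms with coefficients in $[-E,E]$,
where $E\ge1$, we may take $\delta=1/\Delta$ and
$\theta_t\in\frac1\Delta\Z$, for an integer $\Delta$ whose bit size is
polynomial in $n$ and $\log E$.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_n$ be indeterminates. Consider all $n\times n$ matrices
whose $t$-th row has the form $\ell_t-X_t\ell'_t$, with
$\ell_t,\ell'_t\in\cF$, and let $\cQ$ be the finite set of nonzero
polynomials that occur as minors, of any order, of these matrices.
Choose $\theta\in[0,1)^n$ at which no member of $\cQ$ vanishes, and then
$\delta$ such that no member of $\cQ$ vanishes at any $\rho$ with
$\|\rho-\theta\|_\infty<\delta$.

Suppose every $\theta_t$ is blocked at $x$, by
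$\rho_t=\ell_t(x)/\ell'_t(x)$. Then $x\ne0$, and the $n$ forms
$\ell_t-\rho_t\ell'_t$ vanish at $x$, so they are linearly dependent.
Let $S\subseteq[n]$ index a minimal dependent subfamily, and pick
$t\in S$. Replacing $\rho_t$ by $\rho_t+1$ gives a form that does not
vanish at $x$, so the subfamily becomes independent. Hence some minor
of order $|S|$, on the rows in $S$, is a nonzero polynomial. It vanishes
at $\rho$, contrary to the choice of $\delta$.

For the second assertion, we have
$|\cQ|\le N:=4^n(2E+1)^{2n^2}$. Each $Q\in\cQ$ is multilinear, with
integer coefficients whose absolute values sum to at most $n!(2E)^n$.
Take the least $q$ with $2^q\ge2nN$. By the Schwartz--Zippel lemma, a
given $Q$ vanishes on at most a fraction $n2^{-q}$ of the grid
$(2^{-q}\Z\cap[0,1))^n$, so at least half of the grid points can serve
as $\theta$. For such a point, $|Q(\theta)|\ge2^{-qn}$ for all
$Q\in\cQ$. If $\|\rho-\theta\|_\infty<\delta\le1$, then
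$$|Q(\rho)-Q(\theta)|\le n!(2E)^n\,n2^n\,\delta .$$
It remains to take for $\Delta$ the least power of $2$ exceeding
$2^{qn}\,n!(2E)^n\,n2^n$.
\end{proof}

\section{Activation patterns}

We return to the system \eqref{eq:net}. Let $W=(w_{j,i})$, a strictly
lower triangular matrix of order $s+1$, and put
$$H=\Big(1+\max_{j,i}|w_{j,i}|\Big)^s .$$

\begin{definition}
A \textbf{pattern} is a subset $P\subseteq[s]$. It defines linear forms
$$z_j^P=u_j+\sum_{i<j,\ i\in P}w_{j,i}\,z_i^P,\qquad 1\le j\le s+1 .$$
The \textbf{true pattern} at $x$ is $A(x)=\{j\in[s]:z_j(x)>0\}$.
\end{definition}

Thus $z_j(x)=z_j^{A(x)}(x)$, and $z_j^P$ depends only on $P\cap[j-1]$.
Let $1_P$ be the indicator function of $P$, let $E_P$ be the diagonal
matrix of order $s+1$ with entries $1_P(i)$, and write
\begin{equation}\label{eq:g}
(g^P_{j,i})=(I-WE_P)^{-1}W=W+WE_PW+WE_PWE_PW+\cdots .
\end{equation}
In other words, $g^P_{j,i}$ is the sum of the weights of the paths from
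$i$ to $j$ whose interior vertices lie in $P$. It too depends only on
$P\cap[j-1]$, and $|g^P_{j,i}|\le H$.

\begin{lemma}\label{lem:exchange}
For any patterns $P$ and $P'$,
\begin{equation}\label{eq:exchange}
z_j^{P'}=z_j^P+\sum_{i<j}\big(1_{P'}(i)-1_P(i)\big)\,g^{P'}_{j,i}\,z_i^P .
\end{equation}
\end{lemma}

\begin{proof}
In column notation, $(I-WE_P)z^P=u=(I-WE_{P'})z^{P'}$. Hence
$$(I-WE_{P'})(z^{P'}-z^P)=W(E_{P'}-E_P)z^P.\qedhere$$
\end{proof}

The point of \eqref{eq:exchange} is that a change of pattern only calls
for the values of the neurons whose status changes. We shall arrange
for these values to be small.

\subsection{The lattice of the undecided neurons}

In this subsection \eqref{eq:net} is integral, and ``polynomial''
refers to its bit size. We use the polynomial-time computation of the
Hermite normal form \cite{KB}, \cite[Chapter~5]{Sch}, in the following
form: from finitely many vectors in $\Z^n$ one can compute, in
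polynomial time, a basis in row echelon form of the group that they
generate. The coordinates of a vector in this basis are then found in
polynomial time by linear algebra.

\begin{definition}
A \textbf{state} is a pair $(P,U)$ of disjoint subsets of $[s]$; the
neurons in $U$ are called \textbf{undecided}. The state is
\textbf{valid at} $x$ if $P\subseteq A(x)\subseteq P\cup U$. A state
$(P',U')$ \textbf{refines} $(P,U)$ if $P\subseteq P'$ and
$P'\cup U'\subseteq P\cup U$. The \textbf{lattice} of $(P,U)$ is
$$\Lambda(P,U)=\sum_{j\in U}\Z\,z_j^P\subseteq\Z^n .$$
We write $B(P,U)$ for the $n\times n$ matrix consisting of its echelon
basis, followed by zero rows. Coordinates belonging to the zero rows
are taken to be $0$.
\end{definition}

\begin{lemma}\label{lem:lattice}
Suppose $(P',U')$ refines $(P,U)$.
\begin{enumerate}
\item The forms $z_j^{P'}$, for $j\in U$, and the form
$z_{s+1}^{P'}-z_{s+1}^P$ belong to $\Lambda(P,U)$.
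\item $B(P',U')=V\,B(P,U)$ for an upper triangular integer matrix $V$.
\item If $(P,U)$ is valid at $x$ and $B(P,U)x=0$, then
$f(x)=z_{s+1}^P(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{eq:exchange}, since
$P'\setminus P\subseteq U$.

(ii) As $U'\subseteq U$, part (i) gives
$\Lambda(P',U')\subseteq\Lambda(P,U)$. The pivot columns of a lattice
are the positions of the first nonzero entries of its nonzero vectors,
so every pivot column of the smaller lattice is one of the larger.
Consequently the $a$-th row of $B(P',U')$, if nonzero, vanishes to the
left of the $a$-th pivot column of $B(P,U)$. It is therefore an integer
combination of the rows $a,a+1,\dots$ of $B(P,U)$.

(iii) Apply (i) to the refinement $(A(x),\emptyset)$.
\end{proof}

The matrices $B(P,U)$ and $V$, and the coordinate vectors of the forms
in (i), are computed from the system and the two states in polynomial
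time. Hence there is an integer $C\ge1$ of polynomial bit size that
bounds the $\ell_1$-norms of all their rows, for all states and
refinements. We fix $C$, and let $p$ be the least integer with
\begin{equation}\label{eq:p}
2^p>2nC^n(1+H)^s .
\end{equation}
Note that $p$ is polynomially bounded.

\begin{proposition}\label{prop:step}
There is a polynomial-time algorithm which, given a state $(P,U)$ and a
vector $\tilde y\in\Z^n$, returns a refinement $(P',U')$ with the
following property. Suppose that $(P,U)$ is valid at $x$, that
$y=B(P,U)x$ has norm $\sigma=\|y\|_\infty>0$, and that
\begin{equation}\label{eq:approx}
\|2^py/\sigma-\tilde y\|_\infty\le1 .
\end{equation}
Then $(P',U')$ is valid at $x$, and $\Lambda(P',U')$ has smaller rank
than $\Lambda(P,U)$.
\end{proposition}

\begin{proof}
Put $\tau_j=2C(1+H)^{j-1}-C$, so that
$\tau_j=C+H\sum_{i<j}(\tau_i+C)$. Start with $P'=P$ and $U'=\emptyset$,
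and treat the $j\in U$ in increasing order. When $j$ is reached,
$P'\cap[j-1]$ has its final value, and so does $z_j^{P'}$. Compute the
coordinate vector $c_j$ with $z_j^{P'}=c_jB(P,U)$, and the integer
$e_j=c_j\tilde y$. If $e_j>\tau_j$, add $j$ to $P'$; if
$|e_j|\le\tau_j$, add $j$ to $U'$; otherwise add it to neither set.

Now let $x$ be as in the statement, and write $\eta=2^{-p}\sigma$. By
\eqref{eq:approx}, $|z_j^{P'}(x)/\eta-e_j|\le C$ for $j\in U$. In
particular,
\begin{equation}\label{eq:small}
|z_i^{P'}(x)|\le(\tau_i+C)\,\eta,\qquad i\in U'.
\end{equation}
We show by induction on $j$ that $P'$ and $A(x)$ agree at every
$j\notin U'$. For $j\notin U$ this holds because $(P,U)$ is valid. For
$j\in U$, apply \eqref{eq:exchange} to pass from $P'$ to $A(x)$. By
induction only indices $i\in U'$ contribute, so \eqref{eq:small} yields
$$|z_j(x)/\eta-e_j|\le C+H\sum_{i<j}(\tau_i+C)=\tau_j .$$
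Thus $z_j(x)$ has the sign of $e_j$ whenever $|e_j|>\tau_j$. This proves
that $(P',U')$ is valid at $x$.

Let $m\ge1$ be the rank of $\Lambda(P,U)$, so that $y_a=0$ for $a>m$. If
$\Lambda(P',U')$ also had rank $m$, then $m$ of the vectors $c_i$ with
$i\in U'$ would form, on their first $m$ coordinates, a nonsingular
integer matrix. Its cofactors are at most $C^{m-1}$ in absolute value,
and $|c_iy|\le2C(1+H)^s\eta$ by \eqref{eq:small}. Cramer's rule and
\eqref{eq:p} would then give
$$\sigma=\|y\|_\infty\le mC^{m-1}\cdot2C(1+H)^s\,2^{-p}\sigma<\sigma,$$
a contradiction.
\end{proof}

\begin{example}
Take $n=2$ and
$$z_1=x_1,\qquad z_2=2z_1^+-2x_2,\qquad z_3=3x_1-3x_2,\qquad
f=z_2^++z_3^+ .$$
The state $(\emptyset,[3])$ has lattice $\Z^2$. At $x=(1,1-t)$, with
$t>0$ very small, the algorithm returns $P'=\{1\}$ and $U'=\{2,3\}$. The
new lattice is generated by $x_1-x_2$, so the next application works at
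the scale $\sigma=t$, where the two remaining signs are evident.

Note that $x_1-x_2$ is not one of the forms $z_j^{P'}$. We pass to a
lattice basis because Lemma~\ref{lem:bits} lets us multiply by a stored
integer, but does not let us divide by one.
\end{example}

\section{Networks with rational weights}

\begin{theorem}\label{thm:program}
The output of an integral system \eqref{eq:net} on $\R^n$ is computed by
an integral program of polynomial bit size that has $n+O(1)$ registers
in addition to its $n$ input registers.
\end{theorem}

\begin{proof}
Take $\theta_1,\dots,\theta_n$ and $\Delta$ from
Proposition~\ref{prop:offsets}, for the set $\cF$ of integer forms with
coefficients of absolute value at most $2^{p+2}C$. For each
$\theta=\theta_t$ we describe a program $\Pi_\theta$, and then apply
Proposition~\ref{prop:glue}.

The program has registers $y_1,\dots,y_n$, $\sigma$, $R$, $F$, a guard,
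and $O(1)$ scratch registers. It runs in $n$ rounds. As long as all
tests have been clean, the following holds between rounds, for some
state $(P,U)$ valid at $x$:
\begin{equation}\label{eq:inv}
\begin{gathered}
y=B(P,U)x,\qquad \sigma=\|y\|_\infty,\qquad F=z_{s+1}^P(x),\\
\text{$R$ stores the indicator strings of $P$ and $U$ with unit
$\sigma$.}
\end{gathered}
\end{equation}
At the start we set up \eqref{eq:inv} for the fixed state
$(\emptyset,[s])$. A round consists of three steps. In describing their
effect we assume that $\sigma>0$.

\smallskip\noindent\textbf{Step I: Digits.}
For each $a\in[n]$, put
$$X\leftarrow\Delta2^p(y_a+\sigma)+\Delta\theta\sigma .$$
This is an integral instruction, and $X=\Delta\sigma\xi$, where
$\xi=2^p(y_a/\sigma+1)+\theta$ lies in $[0,2^{p+2}]$. For
$i=p+1,p,\dots,0$, test $X-\Delta2^i\sigma$ with unit $\sigma$,
obtaining $\beta_i$; put $X\leftarrow X-\Delta2^i\beta_i$, and append
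the resulting bit to $R$.

If these tests are clean, then $\beta_i=b_i\sigma$, and after the test
with index $i$ we have $0\le X/(\Delta\sigma)\le2^i$. Hence
$0\le\xi-\sum_ib_i2^i\le1$, and the integers
$\tilde y_a=\sum_ib_i2^i-2^p$ satisfy \eqref{eq:approx}.

\smallskip\noindent\textbf{Step II: Boolean computation.}
From the stored bits compute $\tilde y$, the refinement $(P',U')$ of
Proposition~\ref{prop:step}, the matrix $V$ of
Lemma~\ref{lem:lattice}, and the coordinate vector $c$ with
$$z_{s+1}^{P'}-z_{s+1}^P=c\,B(P,U).$$
Each entry of $c$ and $V$ is written as a difference of two nonnegative
binary integers of fixed length. This is a polynomial-time computation,
so it has a Boolean circuit of polynomial size, which we evaluate in
$R$ by Lemma~\ref{lem:bits}(ii).

\smallskip\noindent\textbf{Step III: Update.}
Since $|y_a|\le\sigma$, Lemma~\ref{lem:bits}(iii) enables us to multiply
$y_a$ by a stored integer, one binary digit at a time. Add $cy$ to $F$.
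Next, for $a=1,\dots,n$ in this order, accumulate
$\sum_{a'\ge a}V_{a,a'}y_{a'}$ in a scratch register and copy it to
$y_a$. Only old values of $y$ are used here, and since $V$ is upper
triangular the new vector is $B(P',U')x$. Compute its norm
$\sigma'=\|y\|_\infty$, which is at most $C\sigma$. By
Lemma~\ref{lem:bits}(iv), store $(P',U')$ with unit $\sigma'$, and move
the results to $R$ and $\sigma$. This restores \eqref{eq:inv}.

\smallskip
If $\sigma=0$ at the start of a round, then $y=0$ and $R=0$. Everything
computed from them is $0$, so the tests are clean and the round changes
nothing.

Suppose $\Pi_\theta$ is clean at $x$. Every round with $\sigma>0$ lowers
the rank of the lattice, so $y=0$ after $n$ rounds. Then $F=f(x)$, by
Lemma~\ref{lem:lattice}(iii).

Suppose instead that $\Pi_\theta$ is not clean at $x$, and consider the
first test that is not clean. At the start of its round \eqref{eq:inv}
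holds, with $\sigma>0$. The failure of the test means that
$0<\xi-N<1/\Delta$ for an integer $0\le N\le2^{p+2}$. Write $B_a$ for
the $a$-th row of $B(P,U)$, and choose $\ell'=\pm B_{a'}$ with
$\ell'(x)=\sigma$. Then
$$\xi-N=\theta-\frac{\ell(x)}{\ell'(x)},\qquad\text{where}\quad
\ell=(N-2^p)\ell'-2^pB_a .$$
Both $\ell$ and $\ell'$ lie in $\cF$, so $\theta$ is
$(\cF,1/\Delta)$-blocked at $x$.

By the choice of the thresholds, at every $x$ one of the programs
$\Pi_{\theta_1},\dots,\Pi_{\theta_n}$ is therefore clean. They are
integral, of polynomial bit size, and have $2n+O(1)$ registers in all.
Proposition~\ref{prop:glue} completes the proof.
\end{proof}

\begin{theorem}\label{thm:rational}
Every network on $\R^d$ with rational weights is equivalent to a network
with rational weights and width $2d+O(1)$, whose depth and bit size are
polynomial in the bit size of the given network. The constant and the
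polynomial are absolute.
\end{theorem}

\begin{proof}
Apply Remark~\ref{rem:normal}, Theorem~\ref{thm:program} and
Lemma~\ref{lem:network}, and divide the last affine map by $Q^{s+1}$.
\end{proof}

\begin{remark}
The only choice in this construction that is not explicit is that of
the thresholds, and a random point of the grid in
Proposition~\ref{prop:offsets} will do. Increasing $q$ by $k$ reduces
the probability of a bad choice below $2^{-k}$. So the narrow network
can be produced in randomized polynomial time; when the choice is good,
it is correct on all inputs simultaneously.
\end{remark}

\begin{corollary}\label{cor:tropical}
Suppose $f:\R^n\to\R$ is computed from its variables and the constant
$0$ by a circuit with $s$ binary gates $\max$, $+$, $-$. Then $f$ is
computed by a sequence of $(n+s)^{O(1)}$ operations of the same kinds,
using $n+O(1)$ work registers and read-only access to the variables.
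\end{corollary}

\begin{proof}
Writing $\max\{a,b\}=b+(a-b)^+$ and expanding the linear gates gives an
integral system \eqref{eq:net} with coefficients of $O(s)$ bits. Apply
Theorem~\ref{thm:program}. An integer linear form is evaluated by
doubling, adding and subtracting in two scratch registers, and
$\lambda^+=\max\{\lambda,0\}$.
\end{proof}

\section{Networks with real weights}

For real weights the undecided forms need not generate a lattice of
small rank. We therefore recompute their values whenever they are
needed, keeping only the patterns. Throughout this section,
\eqref{eq:net} comes from a network with $s\ge2$ neurons and $L\ge2$
hidden layers, and $\cF_0$ denotes the finite set of all the forms
$z_j^P$.

\begin{definition}
A pattern $P$ is \textbf{positive at} $x$ if $z_j^P(x)>0$ for all
$j\in P$. Its \textbf{defect} $v(P)$ at $x$ is the largest of the
numbers $z_j^P(x)^+$ for $j\in[s]\setminus P$, or $0$ if $P=[s]$. For
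$\tau\ge0$, the pattern $P=P(x,\tau)$ is defined recursively, for
$j=1,\dots,s$, by
$$j\in P\iff z_j^P(x)>\tau .$$
\end{definition}

Clearly $P(x,\tau)$ is positive at $x$, with defect at most $\tau$.

\begin{lemma}\label{lem:defect}
If $P$ is positive at $x$, then $|z_j(x)-z_j^P(x)|\le Hv(P)$ for all
$j\le s+1$.
\end{lemma}

\begin{proof}
Write $v=v(P)$, $e_j=|z_j(x)-z_j^P(x)|$ and $w=\max|w_{j,i}|$. Since
$z_i^P(x)^+$ differs from $1_P(i)z_i^P(x)$ by at most $v$, we have
$e_j\le w\sum_{i<j}(e_i+v)$. By induction, $e_j+v\le(1+w)^{j-1}v$.
\end{proof}

\begin{lemma}\label{lem:scales}
There is $0<\eps<1$ for which no $x\in\R^n$ and
$\ell_1,\dots,\ell_{n+1}\in\cF_0$ satisfy
$0<\ell_{i+1}(x)\le\eps\,\ell_i(x)$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
Any $n+1$ forms are dependent, so for each of the finitely many tuples
we can fix a relation $\ell_i=\sum_{h>i}c_h\ell_h$. Take $\eps$ so small
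that $\eps\sum_h|c_h|<1$ for all these relations. The inequalities in
question would give $0<\ell_i(x)\le\eps\,\ell_i(x)\sum_h|c_h|$, which is
impossible.
\end{proof}

\begin{proposition}\label{prop:passes}
Fix $\eps$ as in Lemma~\ref{lem:scales}, and let $0\le\theta<1$. Given
$x$, put $P_0=\emptyset$ and
$$\sigma_i=v(P_{i-1}),\qquad P_i=P(x,\theta\eps\sigma_i),\qquad i\ge1.$$
Then $\sigma_{i+1}\le\eps\sigma_i$, and:
\begin{enumerate}
\item $f(x)=z_{s+1}^{P_n}(x)$.
\item If $l$ belongs to exactly one of $P_{i-1}$ and $P_i$, then
$|z_l^{P_{i-1}}(x)|\le(2H+1)\sigma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The defect of $P_i$ is at most $\theta\eps\sigma_i$. Every nonzero
$\sigma_i$ is the value at $x$ of a form in $\cF_0$, so
$\sigma_{n+1}=0$ by Lemma~\ref{lem:scales}. Now (i) follows from
Lemma~\ref{lem:defect}.

By the same lemma, $z_l^{P_{i-1}}(x)$ and $z_l^{P_i}(x)$ differ by at
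most $2H\sigma_i$. Under the hypothesis of (ii), one of these two
numbers is positive and the other is at most $\sigma_i$. Hence both lie
between $-2H\sigma_i$ and $(2H+1)\sigma_i$.
\end{proof}

We recall the theorem of Ben-Or and Cleve \cite{BC}. Suppose a
polynomial $g$ is computed by an arithmetic formula of depth $h$, with
binary sums and products, whose leaves are variables and constants.
Then there is a sequence of at most $4^h$ assignments
$X_a\leftarrow X_a\pm\xi X_b$ on three registers, with $a\ne b$ and
$\xi$ a leaf, whose net effect is $X_1\leftarrow X_1+gX_2$.

\begin{lemma}\label{lem:multiply}
Fix $l<j$ and a constant $\kappa_0$. Suppose $P\cap[j-1]$ is stored with
unit $\sigma$, and a register contains $y$ with $|y|\le\kappa_0\sigma$.
Then $g^P_{j,l}\,y$ can be computed with $O(1)$ scratch registers in
$s^{O(\log L)}$ instructions.
\end{lemma}

\begin{proof}
Put $Y=WE_P$. Paths of nonzero weight have at most $L$ edges, so
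$Y^LW=0$, and the matrix \eqref{eq:g} equals
$$\prod_{0\le k<\log_2L}\big(I+Y^{2^k}\big)\,W .$$
Thus $g^P_{j,l}$ has a formula of depth $O(\log s\log L)$ in real
constants and the bits $1_P(i)$, where the bits with $i\ge j$ may be
replaced by $0$. Run the assignments of Ben-Or and Cleve, starting from
$(X_1,X_2,X_3)=(0,y,0)$. Every intermediate value is $y$ times one of
finitely many constants, so it is bounded by $\kappa\sigma$ for some
fixed integer $\kappa$. Hence the assignments whose leaf is a bit can
be carried out by Lemma~\ref{lem:bits}(i),(iii), in $O(s)$ instructions
each. The others are linear instructions.
\end{proof}

\begin{theorem}\label{thm:real}
Every network on $\R^d$ with real weights, $s\ge2$ neurons and $L\ge2$
hidden layers is equivalent to a network of width $O(d)$ and depth
$s^{O(d+\log L)}$. The implied constants are absolute.
\end{theorem}

\begin{proof}
Take $\theta_1,\dots,\theta_n$ and $\delta$ from
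Proposition~\ref{prop:offsets}, for $\cF=\cF_0\cup\eps\cF_0$. For
$\theta=\theta_t$ we build a program $\Pi_\theta$ that follows
Proposition~\ref{prop:passes} as long as its tests are clean. For each
$i\in[n]$ it has a register for $\sigma_i$, and a register $R_i$ that
stores, with unit $\sigma_i$, the pattern $P_{i-1}$ and the part of
$P_i$ found so far.

First we define a subroutine $\Eval(i,j)$, which returns $z_j^{P_i}(x)$
once $P_0,\dots,P_{i-1}$ and $P_i\cap[j-1]$ are stored. For $i=0$ it
returns $u_j(x)$. For $i\ge1$ it uses \eqref{eq:exchange}. It calls
$\Eval(i-1,j)$ and saves the result in an accumulator. Then, for each
$l<j$, it calls $\Eval(i-1,l)$ and forms
$$y=1_{P_i\setminus P_{i-1}}(l)\,z_l^{P_{i-1}}(x)
-1_{P_{i-1}\setminus P_i}(l)\,z_l^{P_{i-1}}(x).$$
The two indicator bits, multiplied by $\sigma_i$, are positive parts of
differences of values read from $R_i$. By
Proposition~\ref{prop:passes}(ii), the two products can be computed by
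Lemma~\ref{lem:bits}(iii), and $|y|\le(2H+1)\sigma_i$. Finally it adds
$g^{P_i}_{j,l}\,y$ to the accumulator, by Lemma~\ref{lem:multiply}.

Each level of this recursion needs $O(1)$ registers of its own. If
$T_i$ is the largest length of $\Eval(i,j)$ with all calls written out,
then
$$T_i\le(s+1)T_{i-1}+s^{O(\log L)},$$
and so $T_n=s^{O(n+\log L)}$.

The program begins by computing $\sigma_1=\max_{j\le s}u_j(x)^+$. In
round $i$, for $j=1,\dots,s$, it calls $\Eval(i,j)$ and tests
$$\big(z_j^{P_i}(x)-\theta\eps\sigma_i\big)/(\delta\eps)$$
with unit $\sigma_i$. A clean test yields
$\beta_j=1_{P_i}(j)\sigma_i$, and this bit is appended to $R_i$. Along
the way the program accumulates
$$\sigma_{i+1}=\max_{j\le s}\,
\cl\big(z_j^{P_i}(x),\,\sigma_i-\beta_j\big);$$
this is the defect of $P_i$, because $z_j^{P_i}(x)\le\sigma_i$ for
$j\notin P_i$. If $i<n$, it then copies $P_i$ to $R_{i+1}$ with unit
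$\sigma_{i+1}$, by Lemma~\ref{lem:bits}(iv). After $n$ rounds it returns
$\Eval(n,s+1)$.

If $\Pi_\theta$ is clean at $x$, its output is $f(x)$, by
Proposition~\ref{prop:passes}(i). Otherwise, at the first test that is
not clean we have $\sigma_i>0$ and
$$0<\frac{z_j^{P_i}(x)}{\eps\sigma_i}-\theta<\delta ,$$
so $\theta$ is $(\cF,\delta)$-blocked at $x$. Thus some $\Pi_{\theta_t}$
is clean at every $x$. These programs have $O(n)$ registers and length
$s^{O(n+\log L)}$, and we conclude by Proposition~\ref{prop:glue} and
Lemma~\ref{lem:network}.
\end{proof}

\begin{remark}\label{rem:open}
The two terms in the exponent of Theorem~\ref{thm:real} have different
origins. The term $\log L$ comes from writing an iterated product of
real matrices as a formula. The term $d$ comes from recomputing the
small neurons at each of the $d+1$ scales. For rational weights, the
first is removed by doing the arithmetic on stored bits, and the second
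by keeping the values of a lattice basis. We do not know whether either
term is necessary when the weights are algebraically independent.
\end{remark}

\end{document}
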